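# A short proof of the Baum–Connes isomorphism for lamplighter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flores, Pooya and Valette computed both sides of the Baum–Connes assembly map for $F\wr\mathbb Z$, with $F$ finite, and matched explicit generators. We give a short proof of their theorem. It consists of a change of basis in the representation group of $F$ and one exact sequence on each side. It uses no Bredon homology, no spectral sequence and no low-dimensional classifying space. An independent appendix shows that the Pimsner–Voiculescu sequence can also be avoided.

## 1. Introduction

Let $F$ be a non-trivial finite group, $B=\bigoplus_{\mathbb Z}F$, and $L=F\wr\mathbb Z=B\rtimes\langle t\rangle$. A finite set $S\subset\mathbb Z$ gives a finite subgroup $F^S\le B$. The shift $\alpha(b)=tbt^{-1}$ maps $F^S$ to $F^{S+1}$. Since $L$ is amenable, $C^*L=C^*_rL$.

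A *word* is a map $w\colon\mathbb Z\to\hat F$ whose value is the trivial representation outside a finite set. Its support is the set where it is non-trivial. Let $W$ be the set of words. For each $\pi\in\hat F$, choose a minimal projection $e_\pi$ in the corresponding matrix block of $\mathbb CF$. For a word $w$ with support $S$, put
$$\pi_w=\bigotimes_{k\in S}w_k\in R(F^S),\qquad e_w=\bigotimes_{k\in S}e_{w_k}\in\mathbb CF^S\subset C^*L .$$
Here $R$ denotes the complex representation group, and $e_w=1$ for the empty word. Let $x_w\in K_0^L(\underline EL)$ be the image of $\pi_w$ under the map induced by $F^S\le L$.

**Theorem 1** (Flores–Pooya–Valette [FPV, Theorem A], with their generators).

(a) *As $w$ runs through representatives of the shift orbits in $W$, the $x_w$ form a basis of $K_0^L(\underline EL)$ and the $[e_w]$ form a basis of $K_0(C^*L)$. Moreover $\mu_0^L(x_w)=[e_w]$. Thus $\mu_0^L$ is an isomorphism of free abelian groups of countably infinite rank.*

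(b) *The map $\mu_1^L\colon K_1^L(\underline EL)\to K_1(C^*L)$ is an isomorphism of infinite cyclic groups. The inclusion $i\colon\mathbb Z=\langle t\rangle\to L$ induces isomorphisms in degree one on both sides, and $[t]$ generates $K_1(C^*L)$.*

**Previous work.** Bijectivity of $\mu^L$ follows from the Higson–Kasparov theorem [HK], and also from Oyono-Oyono's theorem on groups acting on trees [O]. These are substantial results in bivariant K-theory. The purpose of [FPV] was a direct proof with explicit generators. That proof uses:

- Bredon homology and two theorems of Mislin about it;
- a cokernel calculation on the Bass–Serre tree of $B$;
- Fluch's two-dimensional model for $\underline EL$;
- the Martínez-Pérez spectral sequence;
- the Pimsner–Voiculescu sequence, together with a separate calculation of its boundary map.

Pooya [P] extended this method to free base groups. The recent course [C, §10.5] refers to [FPV] for the theorem, and I know of no simpler direct proof. The analytic side alone is also covered by Ohhashi [Oh] and Li [Li]. Li treats $F\wr G$ whenever $G$ satisfies the Baum–Connes conjecture with coefficients; see also [CEL, CEKN].

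**What is new.** The proof in Section 3 removes everything in the list above except the bare Pimsner–Voiculescu sequence. It relies only on general facts that [FPV] also uses.

The main change is to use a *large* model for $\underline EL$, namely an infinite simplex times a line. Convexity shows that it is a model. It is also a mapping torus, so its K-homology satisfies the same four-term exact sequence as $K_*(C^*L)$. We never need to compute or compare the boundary maps of these two sequences, and we never use the assembly map of $B$.

The mapping torus sequence is classical, and the device of choosing a basis that contains the unit appears on the analytic side in [Oh, Li]. Here that one choice computes both sides.

The appendix is not needed for Theorem 1. It lifts the change of basis to an explicit $KK^G$-equivalence. This can replace the Pimsner–Voiculescu sequence, and it removes the Baum–Connes hypothesis from Li's formula. To my knowledge that result is new.

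## 2. Standard facts

For a finite group $H$ we identify $R(H)$ with $K_0(\mathbb CH)$ by $\pi\mapsto[e_\pi]$. Inclusion of group algebras then corresponds to induction of representations.

**(F1) Equivariant K-homology** ([LR, §7.1], [MV, Part I]). $K^G_*$ is a 2-periodic $G$-homology theory on proper $G$-CW-complexes. Its value on a complex is the direct limit of its values on the $G$-finite subcomplexes. For finite $H\le G$,
$$K_0^G(G/H)=R(H),\qquad K_1^G(G/H)=0.$$
A $G$-map $G/H\to G/H'$, $xH\mapsto xg^{-1}H'$, gives induction along $h\mapsto ghg^{-1}$. The map $R(H)\to K_0^G(\underline EG)$ induced by $H\le G$ is given by any $G$-map $G/H\to\underline EG$.

**(F2) Assembly** ([MV, Part II, Corollary 1.3, Example 2.11, Proposition 4.1]). The assembly map is natural for inclusions of subgroups. For a finite group it is the identification above. For $\mathbb Z$, the map $\mu_1^{\mathbb Z}$ is an isomorphism onto $K_1(C^*\mathbb Z)=\mathbb Z\cdot[t]$.

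**(F3) The Pimsner–Voiculescu sequence** [PV]. For an automorphism $\alpha$ of a $C^*$-algebra $A$, with inclusion $\iota\colon A\to A\rtimes_\alpha\mathbb Z$, there is an exact sequence
$$\cdots\to K_n(A)\xrightarrow{1-\alpha_*}K_n(A)\xrightarrow{\iota_*}K_n(A\rtimes_\alpha\mathbb Z)\to K_{n-1}(A)\xrightarrow{1-\alpha_*}\cdots .$$

## 3. Proof of Theorem 1

### Step 1. A basis permuted by the shift

Put $M=\varinjlim_S R(F^S)$, where $S$ runs over the finite subsets of $\mathbb Z$ and the maps are induction.

The regular representation $\lambda$ of $F$ contains the trivial representation exactly once. Hence $\lambda$ and the non-trivial irreducible representations form a basis of $R(F)$. Their tensor products form a basis of $R(F^S)=R(F)^{\otimes S}$.

Induction from $F^S$ to $F^{S'}$ inserts a factor $\lambda$ at each new position, so it maps this basis injectively into the next one. Therefore $M$ is free with basis $(\pi_w)_{w\in W}$, and $\alpha_*$ permutes this basis by shifting words.

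The empty word is fixed and every other orbit is infinite. An invariant element of $M$ has constant coefficients along each orbit, and only finitely many non-zero coefficients. Dividing by the image of $1-\alpha_*$ identifies the basis elements in each orbit. Thus
$$\ker(1-\alpha_*)\cong\mathbb Z,\qquad \operatorname{coker}(1-\alpha_*)\ \text{is free on the orbits in }W. \tag{1}$$
There are countably infinitely many orbits, since supports of every finite size occur.

### Step 2. The analytic side

The algebra $C^*B$ is the inductive limit of the finite-dimensional algebras $\mathbb CF^S$. So $K_0(C^*B)=M$ and $K_1(C^*B)=0$. As $C^*L=C^*B\rtimes_\alpha\mathbb Z$, (F3) gives an exact sequence
$$0\to K_1(C^*L)\to M\xrightarrow{1-\alpha_*}M\xrightarrow{\ \pi_w\mapsto[e_w]\ }K_0(C^*L)\to0 . \tag{2}$$

### Step 3. The topological side

Let $\Delta$ be the simplex with vertex set $B$, that is, the space of finite formal convex combinations of elements of $B$. Give it the CW structure of its barycentric subdivision. Let $L$ act on $\Delta\times\mathbb R$ by
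$$b\cdot(x,r)=(bx,r),\qquad t\cdot(x,r)=(\alpha(x),r+1).$$
The stabilizer of $(x,r)$ lies in $B$ and preserves the finite support of $x$, so it is finite. A finite subgroup $H\le L$ lies in $B$. Its fixed set is $\Delta^H\times\mathbb R$, which is contractible because $\Delta^H$ is convex and contains the barycentre of $H$. Hence $\Delta\times\mathbb R$ is a model for $\underline EL$.

Put $Y=\Delta\times\mathbb Z$, and define the $L$-map $s\colon Y\to Y$ by $s(x,k)=(x,k-1)$. Then $\Delta\times\mathbb R$ is the mapping torus of $s$: it is obtained from $Y$ by attaching the two ends of $Y\times[0,1]$ along $\mathrm{id}$ and $s$. By excision, the exact sequence of the pair $(\Delta\times\mathbb R,Y)$ reads
$$\cdots\to K_n^L(Y)\xrightarrow{1-s_*}K_n^L(Y)\to K_n^L(\underline EL)\to K_{n-1}^L(Y)\xrightarrow{1-s_*}\cdots .$$

To compute $K^L_*(Y)$, let $\Delta_S\subset\Delta\times\{0\}$ be the face spanned by $F^S$, and let $y_S$ be its barycentre. This face has stabilizer $F^S$, and its distinct translates are disjoint. So $L\cdot\Delta_S$ deformation retracts equivariantly onto the orbit $L\cdot y_S=L/F^S$.

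The space $Y$ is the directed union of the subcomplexes $L\cdot\Delta_S$. Under the retractions, their inclusions become the projections $L/F^S\to L/F^{S'}$. By (F1),
$$K_0^L(Y)=M,\qquad K_1^L(Y)=0 .$$
Also $s(y_S)=t^{-1}\cdot y_{S+1}$, so $s_*=\alpha_*$, again by (F1). We obtain an exact sequence
$$0\to K_1^L(\underline EL)\to M\xrightarrow{1-\alpha_*}M\xrightarrow{\ \pi_w\mapsto x_w\ }K_0^L(\underline EL)\to0 . \tag{3}$$

### Step 4. The assembly map

By (1), (2) and (3), the $x_w$ and the $[e_w]$, one for each orbit, are bases of the two $K_0$-groups. Naturality for the finite subgroup $F^{\operatorname{supp}w}\le L$ gives $\mu_0^L(x_w)=[e_w]$. This proves (a).

By (1), (2) and (3), both $K_1$-groups are infinite cyclic. The quotient map $L\to\mathbb Z$ gives a left inverse to $i_*\colon K_1(C^*\mathbb Z)\to K_1(C^*L)$. A split injection $\mathbb Z\to\mathbb Z$ is bijective, so this map is an isomorphism. By (F2),
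$$\mu_1^L\circ i_*=i_*\circ\mu_1^{\mathbb Z}$$
is then an isomorphism. The two maps on the left are homomorphisms between infinite cyclic groups, so each of them is an isomorphism. This proves (b). ∎

**Remark.** Two further results of [FPV] follow at once.

The canonical trace takes the value $\prod_{k\in\operatorname{supp}w}(\dim w_k/|F|)$ on $e_w$, and the value $|F|^{-|S|}$ on the averaging projection of $F^S$. So its range on $K_0(C^*L)$ is $\mathbb Z[1/|F|]$.

The space $Y$ is $L$-homotopy equivalent to the one-dimensional telescope of the orbits $L/F^{[-n,n]}$. Transporting $s$ to a cellular self-map of this telescope and taking its mapping torus gives a two-dimensional model for $\underline EL$.

## Appendix. The analytic side for an arbitrary base group

The proof of Theorem 1 is complete. This appendix gives a replacement for Step 2 that works for every countable group $G$. It uses the definition of $KK^G$, the Kasparov product and descent [K], and Morita invariance of K-theory.

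Define $B$, $W$, $\pi_w$ and $e_w$ as before, with $G$ in place of $\mathbb Z$, and put $A=C^*B$. Let $q=1-|F|^{-1}\sum_{f\in F}f$, a central projection in $\mathbb CF$. Write $f_z,q_z\in A$ for the copies of $f,q$ at $z\in G$. For finite $S\subset G$ put
$$q_S=\prod_{z\in S}q_z,\qquad J_S=q_S\,\mathbb CF^S,\qquad J=\bigoplus_SJ_S\quad(c_0\text{-sum}).$$
Let $\Phi\in KK^G(J,A)$ be the class of the Hilbert $A$-module $\bigoplus_Sq_SA$, with $J_S$ acting on the $S$-th summand by left multiplication and with zero operator. Throughout, $G$ acts by translation.

**Theorem 2.** *For every countable group $G$, the class $\Phi$ is a $KK^G$-equivalence. Consequently, if $G_w$ denotes the stabilizer of $w$, the homomorphisms $g\mapsto e_wg$ induce an isomorphism*
$$\bigoplus_{[w]\in G\backslash W}K_*(C_r^*G_w)\ \cong\ K_*(C_r^*(F\wr G)).$$

The construction of $\Phi$ comes from [CEL, CEKN]. There it is shown to induce an isomorphism on the K-theory of reduced crossed products, assuming the Baum–Connes conjecture with coefficients. We write down an inverse. The weights below are inspired by Ozawa's proof of bi-exactness for wreath products [BO, §15.3], and the rotation is in the style of Cuntz [Cu].

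**Proof.**

*Weights.* Choose a proper length function $\ell$ on $G$. Put $\omega=1+\ell$ and $\omega_S=1_S\,\omega\in\ell^2G$. Put $\xi_S=\omega_S/\|\omega_S\|$ for $S\neq\emptyset$, and $\xi_\emptyset=0$. All limits are taken as $S\to\infty$ in the discrete set of finite subsets of $G$.

Properness gives $\|\omega_S\|\to\infty$. For every $R>0$ we have
$$|S|\le\#\{\omega\le R\}+R^{-2}\|\omega_S\|^2,$$
so $|S|/\|\omega_S\|^2\to0$. Since $|\omega(gz)-\omega(z)|\le\ell(g)$, it follows for fixed $z,g\in G$ that
$$\xi_S(z)\to0,\qquad \|\xi_{S\cup\{z\}}-\xi_S\|\le\frac{2\omega(z)}{\|\omega_S\|}\to0,\qquad \|\xi_{gS}-g\xi_S\|\le\frac{2\ell(g)|S|^{1/2}}{\|\omega_S\|}\to0. \tag{4}$$

*The inverse.* Let $\Lambda_S=\bigoplus_{T\subset S}\mathbb C\delta_T$ be the exterior algebra of $\mathbb C^S$, graded by parity. Let $c(\xi)$ be the sum of exterior multiplication by $\xi$ and its adjoint. It is odd, self-adjoint and real-linear in $\xi$, and $c(\xi)^2=\|\xi\|^2$.

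On the Hilbert $J$-module $\bigoplus_S\Lambda_S\otimes J_S$ define, on the $S$-th summand,
$$\rho(b)(\delta_T\otimes a)=\delta_T\otimes(b|_{S\setminus T})\,a\quad(b\in B),\qquad D=c(\xi_S)\otimes1 . \tag{5}$$
The identity of each summand is compact, and $D^2-1$ is supported on the summand $S=\emptyset$. The operator $\rho(f_z)$ commutes with $c(\xi)\otimes 1$ whenever $\xi(z)=0$. So (4) shows that $[D,\rho(f_z)]$ and $gDg^{-1}-D$ are compact. Thus (5) defines a class $\Psi\in KK^G(A,J)$.

*The product $\Psi\otimes_J\Phi$ is $1_A$.* This product is given by the formulas (5) on $\bigoplus_S\Lambda_S\otimes q_SA$. For $z\in G$, define a partial isometry $v_z$ as follows. It kills the summands with $z\in S$. If $z\notin S$, it sends $\zeta\otimes a$ in summand $S$ to $\zeta\otimes q_za$ in summand $S\cup\{z\}$.

Then $v_z^2=0$, and $[D,v_z]$ is compact by (4). With $f_z$ acting on every summand by left multiplication, $f_z$ commutes with $v_z$ and
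$$\rho(f_z)=1+(f_z-1)\,v_zv_z^* .$$
For $0\le\theta\le\pi/2$, let $\rho_\theta(f_z)$ be the conjugate of $\rho(f_z)$ by the unitary $\exp\theta(v_z-v_z^*)$. The operators $v_z,v_z^*,f_z$ at one site commute with those at any other site, and $gv_zg^{-1}=v_{gz}$. So $\rho_\theta$ is a pointwise norm-continuous path of $G$-equivariant representations of $A$, all commuting with $D$ modulo compact operators.

At $\theta=\pi/2$ the conjugation exchanges $v_zv_z^*$ and $v_z^*v_z$. Since $(f-1)q=f-1$, the operator $\rho_{\pi/2}(b)$ acts on summand $S$ as $1\otimes b|_{G\setminus S}$. The summand $S=\emptyset$ now represents $1_A$.

On the other summands put $\eta_S=|S|^{-1/2}1_S$, and replace $\xi_S$ by
$$\cos\theta\;\xi_S+\sqrt{-1}\,\sin\theta\;\eta_S,\qquad 0\le\theta\le\pi/2 . \tag{6}$$
These are unit vectors because $\xi_S$ and $\eta_S$ are real. The resulting operators have square $1$, commute with $\rho_{\pi/2}$, and are $G$-invariant modulo compact operators. The last one is exactly invariant, so the cycle has become degenerate. Hence $\Psi\otimes_J\Phi=1_A$.

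*The product $\Phi\otimes_A\Psi$ is $1_J$.* This product is the direct sum, over finite $U\subset G$, of the compressions of the cycle (5) by $\rho(q_U)$. That projection selects the terms with $U\subset S\setminus T$. So the module is
$$\bigoplus_{U\subset S}\Lambda_{S\setminus U}\otimes J_S ,$$
with $J_U$ acting by left multiplication on the summands indexed by $U$, and with operator $c(1_{S\setminus U}\xi_S)\otimes1$.

The summands with $S=U$ represent $1_J$. On the others use (6) with $1_{S\setminus U}\xi_S$ and $\eta_{S\setminus U}$ in place of $\xi_S$ and $\eta_S$. The conditions for a Kasparov cycle are imposed after multiplication by elements of $J$, so it suffices to check them for fixed $U$. There they follow from (4), which in particular gives $\|1_{S\setminus U}\xi_S\|\to1$. The homotopy again ends at a degenerate cycle. Hence $\Phi\otimes_A\Psi=1_J$.

*The formula.* By descent, $\Phi$ induces an isomorphism from $K_*(J\rtimes_rG)$ to $K_*(A\rtimes_rG)=K_*(C_r^*(F\wr G))$. The algebra $J$ has one matrix block for each word $w$, and $e_w$ is a minimal projection in that block. These projections span a full $G$-invariant corner $c_0(W)\subset J$. Finally, $c_0(W)\rtimes_rG$ contains $\bigoplus_{[w]}C_r^*G_w$ as a full corner, by $g\mapsto e_wg$. ∎

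For $G=\mathbb Z$, the empty word has stabilizer $\mathbb Z$ and every other word has trivial stabilizer. Theorem 2 then says that the $[e_w]$, one for each orbit, form a basis of $K_0(C^*L)$, and that $K_1(C^*L)$ is infinite cyclic on $[t]$. This is all that Step 4 needs from Step 2.

## References

[BO] N. Brown, N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Grad. Stud. Math. 88, AMS, 2008.

[C] *The Baum–Connes conjecture: a concise course*, arXiv:2610.01802.

[CEKN] S. Chakraborty, S. Echterhoff, J. Kranz, S. Nishikawa, *K-theory of non-commutative Bernoulli shifts*, arXiv:2210.09209.

[CEL] J. Cuntz, S. Echterhoff, X. Li, *On the K-theory of crossed products by automorphic semigroup actions*, Q. J. Math. 64 (2013), 747–784.

[Cu] J. Cuntz, *K-theoretic amenability for discrete groups*, J. Reine Angew. Math. 344 (1983), 180–195.

[FPV] R. Flores, S. Pooya, A. Valette, *K-homology and K-theory for the lamplighter groups of finite groups*, Proc. Lond. Math. Soc. 115 (2017); arXiv:1610.02798.

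[HK] N. Higson, G. Kasparov, *E-theory and KK-theory for groups which act properly and isometrically on Hilbert space*, Invent. Math. 144 (2001), 23–74.

[K] G. Kasparov, *Equivariant KK-theory and the Novikov conjecture*, Invent. Math. 91 (1988), 147–201.

[Li] X. Li, *K-theory for generalized Lamplighter groups*, arXiv:1803.03936.

[LR] W. Lück, H. Reich, *The Baum–Connes and the Farrell–Jones conjectures in K- and L-theory*, arXiv:math/0402405.

[MV] G. Mislin, A. Valette, *Proper group actions and the Baum–Connes conjecture*, Birkhäuser, 2003.

[O] H. Oyono-Oyono, *Baum–Connes conjecture and group actions on trees*, K-Theory 24 (2001), 115–134.

[Oh] I. Ohhashi, *K-theory for the crossed products of infinite tensor product of C\*-algebras by the shift*, arXiv:1502.04290.

[P] S. Pooya, *K-theory and K-homology of the wreath products of finite with free groups*, arXiv:1707.05984.

[PV] M. Pimsner, D. Voiculescu, *Exact sequences for K-groups and Ext-groups of certain cross-product C\*-algebras*, J. Operator Theory 4 (1980), 93–118.
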